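# Can a typical interpolator overfit benignly?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draw a linear classifier uniformly at random among those that fit a noisy training set of size $n$. We prove that it does not overfit benignly, whatever the data distribution, the dimension or the kernel. If the labels differ from a fixed classifier $f$ with probability $\eta\in(0,1/2]$, then the expected fraction of interpolators that disagree with $f$ on at most a $c$-fraction of the population is at most $2e^{-cn}$, where $c>0$ depends on $\eta$ alone. Hence, whenever gradient descent overfits benignly in a linear or kernel model, it selects an exponentially small part of the set of interpolators.

Under spectral conditions on the Gram matrix we obtain more. If its smallest eigenvalue is comparable to its average eigenvalue, the test error of a random interpolator concentrates exponentially, which establishes a form of a conjecture of Theisen, Klusowski and Mahoney for general features. If its spectrum is flat outside $o(n)$ directions and labels are flipped independently, typical interpolators have test error at least $2\eta(1-\eta)-o(1)$, and this bound is attained.

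## 1 Introduction

A model with many parameters can fit noisy labels exactly and still predict almost optimally. Two explanations compete. The first credits the training algorithm, which selects a special interpolator such as the maximum margin classifier [26]. The second, known as the *volume hypothesis*, holds that most interpolators already generalize well, so that the algorithm hardly matters [8, 28, 29].

Deciding between them requires measuring the set of good interpolators. Theisen, Klusowski and Mahoney [28] did so numerically for linear and random feature models, and found good interpolators to be abundant. Chen and El Alaoui [7] proved a large deviation principle for two isotropic Gaussian models with a small ratio of samples to dimension. Comparing its typical value with simulations of gradient descent, they concluded that good interpolators are exponentially rare, although typical performance improves as the signal grows. These findings leave open whether a stronger signal, an anisotropic covariance or a well-chosen kernel can make benign overfitting typical.

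We show that none of them can. As soon as the labels are noisy, all but an exponentially small fraction of interpolators stay a constant distance away from the clean classifier. Nothing is assumed about the features, whose dimension may be infinite, and the constants depend only on the noise rate. For these models, implicit regularization is therefore necessary for benign overfitting.

We then describe typical interpolators more precisely under conditions that involve only the spectrum of the Gram matrix. Their test errors concentrate around a single value. In the standard regime of benign overfitting, they do no better than the Cover–Hart risk $2\eta(1-\eta)$ of the nearest neighbor rule [10].

## 2 Settings

Let $(x_i,y_i)_{i=1}^n$ be i.i.d. copies of a pair $(x,y)$, where $x$ lies in an arbitrary measurable space and $y\in\{-1,+1\}$. A measurable feature map sends $x$ to $X\in\mathbb R^d$. We allow $d=\infty$, in which case $X\in\ell^2$. The distribution and the feature map may depend on $n$.

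**The uniform measure on interpolators.** Let $\gamma$ be the law of a vector $\theta$ with i.i.d. $N(0,1)$ coordinates. Put
$$S(X,y)=\{\theta:\ y_i\langle\theta,X_i\rangle>0\text{ for all }i\le n\},\qquad \mu_{X,y}=\gamma\big(\,\cdot\mid S(X,y)\big),$$
with $\mu_{X,y}=0$ if $\gamma(S(X,y))=0$. For $d<\infty$, the direction of $\theta\sim\mu_{X,y}$ is uniform on the interpolating part of the sphere. This is the measure of [28], and of [7] at zero margin. For $d=\infty$, the map $x\mapsto\langle\theta,X\rangle$ is a centered Gaussian process. This covers kernel classifiers and the Gaussian process limits of infinitely wide networks.

**Measures of performance.** Fix a measurable classifier $f(x)\in\{-1,+1\}$, for instance the Bayes classifier. Since $x$ may contain variables that the feature map ignores, $f(x)$ may also be a hidden clean label. Define
$$\eta=\mathbb P\big(y\ne f(x)\big),\qquad \mathrm{dis}(\theta)=\mathbb P\big(f(x)\langle\theta,X\rangle\le0\big),\qquad \mathcal E(\theta)=\mathbb P\big(y\langle\theta,X\rangle\le 0\big).$$
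Overfitting is *benign* when $\mathrm{dis}(\theta)\to0$ while $\eta$ stays positive.

Throughout, $\varphi$ and $\Phi$ are the standard normal density and distribution function. The letter $K$ denotes an absolute constant that may change from line to line.

## 3 Main results

### 3.1 Benign interpolators are always rare

**Theorem 3.1.** *Let $0<\eta\le1/2$ and $c=\exp(-K\eta^{-4})$, with $K$ a sufficiently large absolute constant. For every distribution, every feature map, every classifier $f$ with $\mathbb P(y\ne f(x))=\eta$ and every $n\geq1$,*
$$\mathbb E\,\mu_{X,y}\big(\{\theta:\mathrm{dis}(\theta)\le c\}\big)\le 2e^{-cn}.$$

By Markov's inequality, this fraction is at most $e^{-cn/2}$ with probability at least $1-2e^{-cn/2}$. The noise may depend on $x$ in any way. In terms of test error, the theorem says that no sequence of kernels makes a random interpolator consistent.

**Corollary 3.2.** *Let $p(x)=\mathbb P(y=1\mid x)$. Suppose that the Bayes risk $\mathcal E_\star$ is positive and that $\mathbb P(p(x)=1/2)=0$. There is $c>0$, depending only on the law of $p(x)$, such that for every feature map and every $n$,*
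$$\mathbb E\,\mu_{X,y}\big(\{\theta:\mathcal E(\theta)\le\mathcal E_\star+c\}\big)\le2e^{-cn}.$$

### 3.2 The typical test error

We now consider a sequence of problems indexed by $n$. Fix $\tau\in(0,1]$. Let $G$ be the Gram matrix of $M=n+\lceil\tau n\rceil$ independent feature vectors, with eigenvalues $\lambda_1\ge\dots\ge\lambda_M$.

**Theorem 3.3.** *Suppose that $\mathbb P(0<\operatorname{tr}G\le K_0\,n\lambda_M)\to1$ for some constant $K_0$. Let $\bar{\mathcal E}=\int\mathcal E\,\mathrm d\mu_{X,y}$. For every $\varepsilon>0$ there is $c=c(\varepsilon,\tau,K_0)>0$ such that, with probability tending to one,*
$$\mu_{X,y}\big(\{\theta:|\mathcal E(\theta)-\bar{\mathcal E}|>\varepsilon\}\big)\le e^{-cn}.$$

Conjecture 1 of [28] predicts such concentration for general feature maps with $n/d\to\alpha<1$, under unspecified regularity conditions. Theorem 3.3 gives one sufficient condition, with no restriction on the labels. Unlike the conjecture, it allows the center $\bar{\mathcal E}$ to depend on the sample. Its hypothesis holds in both models of [7] for every $\alpha<1$.

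**Theorem 3.4.** *Suppose that $y$ is obtained by flipping $f(x)$ with a fixed probability $\eta\in(0,1/2)$, independently of $x$. Suppose also that $\mathbb P(\lambda_M>0)\to1$, and that $\lambda_{k+1}/\lambda_M\to1$ in probability for some $k=k_n=o(n)$. For every $\varepsilon>0$ there is $c=c(\varepsilon,\tau,\eta)>0$ such that, with probability tending to one,*
$$\mu_{X,y}\big(\mathrm{dis}(\theta)\le\eta-\varepsilon\big)\le e^{-cn}\qquad\text{and}\qquad\mu_{X,y}\big(\mathcal E(\theta)\le2\eta(1-\eta)-\varepsilon\big)\le e^{-cn}.$$

This spectral condition is the usual setting of benign overfitting [4, 6]. For example, it holds for a mixture of two isotropic Gaussians with $d/n\to\infty$, however far apart the centers are.

### 3.3 Comparison with gradient descent

The following example shows that the speed $n$ in Theorem 3.1 and the constants in Theorem 3.4 cannot be improved.

**Proposition 3.5.** *Let $x=(\sigma,J)$ be uniform on $\{-1,+1\}\times\{1,\dots,n^3\}$, with $f(x)=\sigma$ and $X=\sigma(e_0+e_J)$. Flip the labels independently with probability $\eta\in(0,1/2)$. Then the hypotheses of Theorems 3.3 and 3.4 hold, and for $0<p<p'<1$,*
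$$\frac1n\log\mu_{X,y}\big(\mathrm{dis}(\theta)\in[p,p']\big)\longrightarrow-\min_{q\in[p,p']}\Big\{\eta\log\frac\eta q+(1-\eta)\log\frac{1-\eta}{1-q}\Big\}$$
*in probability. The maximum margin classifier satisfies $\mathrm{dis}\to0$ in probability.*

Gradient descent on the logistic loss converges in direction to the maximum margin classifier [26]. It therefore attains test error $\eta$ here, against $2\eta(1-\eta)$ for a typical interpolator.

The same example shows that Theorem 3.1 does not extend to arbitrary priors. If $\theta_0$ is frozen at a value tending to infinity, the prior is a non-centered Gaussian and typical interpolators are benign. They are also benign for the nonlinear model $\sigma\operatorname{sign}(|\theta_J|-1/n)$.

## 4 Related work and discussion

**Random interpolators.** The study of the volume of interpolators goes back to Gardner [13]; see [12]. The closest work is [7], which computes a full rate function and allows nonzero margins in its two models. We work at zero margin and obtain a rate function only in Proposition 3.5, but Theorem 3.1 applies to every distribution.

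Harel et al. [15], building on [5, 16], show that random interpolating networks with binary weights have expected error close to $2\eta(1-\eta)$ under independent noise, given a small teacher network. They use an explicit memorizing network to bound the volume of interpolators from below. Alexander et al. [1] analyze the volume hypothesis in matrix factorization, and [8, 21, 22] test it experimentally. We know of no earlier lower bound for random interpolators that is uniform over distributions and feature maps.

**Benign overfitting.** Maximum margin classifiers overfit benignly in many models [6, 19, 25], and suitable kernels make minimum norm regression consistent even in fixed dimension [14]. Other kernels make it inconsistent [23]. By Corollary 3.2, random interpolators have no favorable kernel.

**Limitations.** The constant in Theorem 3.1 is very small, and its true dependence on $\eta$ is open. Our results do not cover finite-width networks whose hidden layers are also sampled.

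## 5 Proof ideas and roadmap

A fixed $\theta$ with $\mathrm{dis}(\theta)\le c$ fits $s$ noisy labels with probability at most $(c/\eta)^s$. Theorem 3.1 would therefore be immediate if $\gamma(S(X,y))\ge e^{-Kn}$. However, this volume can be arbitrarily small when the features are ill-conditioned, and our proof never estimates it. Adding clean samples reduces the theorem to showing that the *average* of $\mathrm{dis}$ over interpolators is unlikely to be small. We then attach to each interpolator an effective number $\Delta$ of clean constraints, and rule out both large and small values of $\Delta$.

### 5.1 Many effective constraints force errors

We define $\Delta$ as a sum of leverage scores for the Dikin ellipsoid [11] at $\theta$, restricted to directions orthogonal to the noisy points. A point with large leverage can be pushed across the decision boundary at bounded cost, unless one of a bounded number of other points blocks the move. When a doubled sample is split at random into training and test halves, a constant fraction of these points lose all their blockers. This produces test errors.

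We turn the move into a probability bound with auxiliary variables, as in slice sampling [20]. We control the dependence between $\theta$ and the split by counting error patterns, in the spirit of [27].

### 5.2 Few effective constraints violate the upper bound theorem

If $\Delta$ is small, the predictions of $\theta$ are essentially determined by slightly more than $s$ directions, where $s$ is the number of noisy labels. A random projection, as in margin theory [3], reproduces them in dimension $3s/2$. But a half-space needs dimension about $2s$ to isolate $s$ random points of a much larger sample. This follows from McMullen's upper bound theorem [18] and the sampling argument of Clarkson and Shor [9].

Appendix A proves the two geometric lemmas, and Appendix B proves Theorem 3.1 and Corollary 3.2. Appendix C proves the remaining results. It uses the spectral conditions to rewrite $\mu_{X,y}$ as a probit posterior, and obtains concentration from the Prékopa–Leindler inequality, following [2, 17].

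## A Two geometric lemmas

**Notation.** We assume $d<\infty$ until the end of Appendix B. For finite families $N$ and $C$ of vectors in $\mathbb R^d$, let
$$S(N,C)=\{\theta:\ \langle\theta,a\rangle<0\text{ for }a\in N,\ \ \langle\theta,a\rangle>0\text{ for }a\in C\}.$$
When this cone is nonempty, let $\mu_{N,C}=\gamma(\cdot\mid S(N,C))$. We identify a family $(a_k)$ with its index set and write $h_k=\langle\theta,a_k\rangle$.

### A.1 Crossing a hyperplane

Let $b\in(0,1)$ be a small absolute constant, fixed in the proof below, and let $A\ge1$. Call $\theta\in S(N,C)$ *$A$-loose for* $a\in\mathbb R^d$ if $\langle\theta,a\rangle>0$ and some $v\in N^\perp$ satisfies
$$\langle v,a\rangle=\langle\theta,a\rangle,\qquad\|v\|^2+\sum_{k\in C}\frac{\langle v,a_k\rangle^2}{h_k^2}\le A,\qquad\max_{k\in C}\frac{|\langle v,a_k\rangle|}{h_k}\le\frac b{\sqrt A}.\tag{A.1}$$

**Lemma A.1.** *There is an absolute constant $K_1$ such that, for all $N,C,a$ with $S(N,C)\neq\emptyset$ and all $A\ge1$,*
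$$\mu_{N,C}(\theta\text{ is $A$-loose for }a)\le e^{K_1A}\,\mu_{N,C}(\langle\theta,a\rangle<0)^{1/2}.$$

*Proof.* Write $\mu=\mu_{N,C}$.

**Auxiliary scales.** Let $\psi(u)\propto(u-1)_+^4(2-u)_+^4$, normalized by $\int\psi(u)\,\mathrm du/u=1$. Given $\theta\sim\mu$, draw $(u_k)_{k\in C}$ i.i.d. with density $\psi(u)/u$, and set $\sigma_k=h_k/u_k\in[h_k/2,h_k]$. With respect to $\mathrm d\theta\prod_k\mathrm d\sigma_k/\sigma_k$, the pair $(\theta,\sigma)$ has density
$$p(\theta,\sigma)\propto e^{-\|\theta\|^2/2}\,\mathbf 1\{\theta\in S(N,\emptyset)\}\prod_{k\in C}\psi(h_k/\sigma_k).$$

Put $\beta=8b/\sqrt A$ and fix $r>0$. Let $v(\sigma)$ be the unique minimizer of $\|v\|^2+\sum_k\langle v,a_k\rangle^2/\sigma_k^2$ over
$$\{v\in N^\perp:\ \langle v,a\rangle=2r,\ \ |\langle v,a_k\rangle|\le\beta\sigma_k\text{ for all }k\in C\},$$
whenever this set is nonempty. The map $v(\cdot)$ is semialgebraic, hence measurable.

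Let $E_r$ be the set of loose $\theta$ with $\langle\theta,a\rangle\in(r/2,r]$, and fix $\theta\in E_r$. Multiplying the vector in (A.1) by $2r/\langle\theta,a\rangle<4$ gives a feasible point of cost at most $64A$, for every value of $(u_k)$. Thus $w_k=\langle v(\sigma),a_k\rangle/\sigma_k$ satisfies
$$\|v(\sigma)\|^2+\sum_kw_k^2\le64A,\qquad|w_k|\le\beta.\tag{A.2}$$

**Changing $u_k$ alone changes $|w_k|$ by a factor of at most $8$.** Let $\sigma,\sigma'$ be two possible scale vectors that differ only at $k$. Let $v,v'$ be their minimizers, and set $t=\langle v,a_k\rangle$ and $t'=\langle v',a_k\rangle$. Since $\sigma_k/\sigma_k'\in[1/2,2]$, it suffices to show $|t|\le4|t'|$.

Suppose $|t|>4|t'|$. Then $v'$ is feasible for $\sigma$. Also $|t'|<\beta\sigma_k'/2$, so a short step from $v'$ towards $v$ is feasible for $\sigma'$. Adding the two first-order optimality conditions gives
$$\|v-v'\|^2+\sum_{l\ne k}\frac{\langle v-v',a_l\rangle^2}{\sigma_l^2}+(t-t')\Big(\frac t{\sigma_k^2}-\frac{t'}{\sigma_k'^2}\Big)\le0.$$
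Both factors of the last term have the strict sign of $t$, a contradiction.

**The cost of a translation.** Let $g(u)=(u-1)^{-2}+(2-u)^{-2}$, and note that $\mathbb Eg(u_k)^2\le K$. With $\theta$ still fixed, the previous step and independence give
$$\mathbb E\big[w_k^{2j}g(u_k)^j\big]\le8^{2j}\,\mathbb E\big[w_k^{2j}\big]\,\mathbb E\big[g(u_k)^j\big],\qquad j=1,2.$$
By (A.2), it follows that $\mathbb E\sum_kw_k^2g(u_k)\le KA$ and $\mathbb E\sum_kw_k^4g(u_k)^2\le Kb^2$. Choose $b$ small. By Markov's inequality, with probability at least $1/2$ we have both $\sum_kw_k^2g(u_k)\le KA$ and $\max_kw_k^2g(u_k)\le1/2$. On this event, since $v=v(\sigma)\in N^\perp$,
$$\frac{\sqrt{p(\theta+v,\sigma)\,p(\theta-v,\sigma)}}{p(\theta,\sigma)}=e^{-\|v\|^2/2}\prod_k\Big(1-\frac{w_k^2}{(u_k-1)^2}\Big)^2\Big(1-\frac{w_k^2}{(2-u_k)^2}\Big)^2\ge e^{-KA}.$$

Multiply by $p(\theta,\sigma)$, integrate over $\theta\in E_r$ and $\sigma$, and apply Cauchy–Schwarz. For fixed $\sigma$, the maps $\theta\mapsto\theta\pm v(\sigma)$ are translations. Therefore
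$$\tfrac12e^{-KA}\mu(E_r)\le\mu\big(\langle\theta,a\rangle\in(\tfrac{5r}2,3r]\big)^{1/2}\,\mu\big(\langle\theta,a\rangle\in(-\tfrac{3r}2,-r]\big)^{1/2}.$$
These intervals are disjoint as $r$ ranges over $2^{\mathbb Z}$. Summing over such $r$ and applying Cauchy–Schwarz again proves the lemma. ∎

### A.2 Isolating points with a half-space

We use the upper bound theorem [18] in the following form: a $k$-dimensional polytope with at most $M$ facets has at most $2\binom M{\lfloor k/2\rfloor}$ vertices. Set $\Lambda=2^{32}$.

**Lemma A.2.** *Let $s\ge5$, $D=\lfloor3s/2\rfloor$, $M\ge(\Lambda+1)s$ and $a_1,\dots,a_M\in\mathbb R^D$. Call an $s$-element set $I\subset[M]$* exposed *if some $u\in\mathbb R^D$ satisfies $\langle u,a_i\rangle<0$ for all $i\in I$ and $\#\{j:\langle u,a_j\rangle\le0\}\le2s$. Then at most $2^{-s}\binom Ms$ sets are exposed.*

*Proof.* Fix a witness $u$ for each exposed set. Small perturbations preserve witnesses. We may therefore assume that any $D$ of the $a_j$ are linearly independent, and that no witness is orthogonal to any $a_j$.

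Each witness then lies in an open cell of the arrangement $\{a_j^\perp\}$ with at most $2s$ negative signs. One such cell accounts for at most $2^{2s}$ exposed sets. Its closure has an extreme ray, on which exactly $D-1$ of the linear forms vanish and at most $2s$ are negative. Call a ray with these properties *low*. Each low ray borders at most $2^{D-1}$ cells.

Keep each index independently with probability $1/2$. Say that a low ray *survives* if its vanishing indices are all kept and its negative indices are all discarded. This has probability at least $2^{-(D-1)-2s}$.

Let $r=\lfloor(D-1)/2\rfloor$. At most $2\binom Mr$ rays survive. Indeed, at most two survive if fewer than $D$ indices are kept. Otherwise the survivors are extreme rays of the pointed cone $\{u:\langle u,a_j\rangle\ge0\text{ for kept }j\}$. If there is a survivor, this is a cone over a $(D-1)$-dimensional polytope with at most $M$ facets, and the upper bound theorem applies.

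Hence there are at most $2^{D+2s}\binom Mr$ low rays, and at most $2^{7s}\binom Mr$ exposed sets. Since $s-r\ge s/4$,
$$\binom Mr\Big/\binom Ms\le\Big(\frac s{M-s}\Big)^{s-r}\le\Lambda^{-s/4}=2^{-8s}.\qquad∎$$

## B Proof of Theorem 3.1 and Corollary 3.2

Let $Q_0$ and $Q_1$ be the laws of $a=f(x)X$ given $y=f(x)$ and given $y\ne f(x)$, respectively. Put $e_\iota(\theta)=Q_\iota(\langle\theta,a\rangle\le0)$, so that $\mathrm{dis}=(1-\eta)e_0+\eta e_1$.

**Proposition B.1.** *Let $\varepsilon=\exp(-K\eta^{-4})$ with $K$ large enough. Let $\max(5,\eta n/2)\le s\le n$ and $\Lambda n\le m_0,m_1\le3\Lambda n$. Let $N$ consist of $s$ points from $Q_1$, and let $C$ consist of $m_0$ points from $Q_0$ and $m_1$ points from $Q_1$, all independent. Then the event*
$$\mathcal G=\Big\{S(N,C)\ne\emptyset,\ \ \textstyle\int e_0\,\mathrm d\mu_{N,C}\le\varepsilon,\ \ \int e_1\,\mathrm d\mu_{N,C}\le\varepsilon\Big\}$$
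*has probability at most $Kn^2e^{-\varepsilon n}$.*

The proof occupies the next three subsections. We use the parameters
$$\delta=\frac{\eta^2}{2^{16}\Lambda},\qquad A=\frac{24\Lambda}\delta,\qquad\rho=2^{-A^2/b^2}\,\frac{b^4\delta}{4A^5},\qquad R^2=52\Lambda n.$$
With $H$ the binary entropy in nats, our choice of $\varepsilon$ ensures
$$\varepsilon\le\min\Big(\frac\eta{96\Lambda},\frac\rho8\Big),\qquad24\Lambda e^{K_1A}\sqrt\varepsilon\le\rho,\qquad12\Lambda H(2\varepsilon)\le\frac\rho8.\tag{B.1}$$

### B.1 A doubled sample and its leverage scores

Let $T$ be an independent copy of $C$, let $U=C\cup T$, and put $m=m_0+m_1\le6\Lambda n$. When $S(N,C)\neq\emptyset$, draw $\theta\sim\mu_{N,C}$, conditionally independently of $T$. Let $V=\{j\in U:h_j\le0\}$, which is a subset of $T$. Let $\bar\theta$ be the projection of $\theta$ onto the span of $N\cup U$.

Let $\mathcal B$ be the event that $S(N,C)\ne\emptyset$ and
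$$|V|\le4\varepsilon m,\qquad\#\{j\in T:\theta\text{ is $A$-loose for }a_j\}\le\rho n,\qquad\|\bar\theta\|^2\le R^2.\tag{B.2}$$

Condition on $(N,C)\in\mathcal G$. The first quantity in (B.2) has mean at most $\varepsilon m$. By Lemma A.1 and Jensen's inequality, the second has mean at most $e^{K_1A}\sqrt\varepsilon\,m\le\rho n/4$. Conditioning a standard Gaussian on a cone does not change the law of its norm, so the third has mean at most $s+2m\le R^2/4$. Markov's inequality gives
$$\mathbb P(\mathcal G)\le4\,\mathbb P(\mathcal B).\tag{B.3}$$

Let $P$ be the orthogonal projection onto $N^\perp$. Set $z_j=Pa_j/h_j$ for $j\in U\setminus V$, and $z_j=0$ for $j\in V$. Define
$$B=\sum_{j\in U}z_jz_j^\top,\qquad\Pi_{jk}=z_j^\top(I+B)^{-1}z_k,\qquad\ell_j=\Pi_{jj},\qquad\Delta=\sum_{j\in U}\ell_j=\operatorname{tr}B(I+B)^{-1}.$$
Since $0\preceq\Pi\preceq I$, we have $\sum_k\Pi_{jk}^2\le\ell_j\le1$. These objects depend on $(\theta,N,U)$, but not on how $U$ is split into $C$ and $T$.

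### B.2 The case $\Delta>\delta n$

Condition on $N$ and $U$. By exchangeability, we may generate $C$ by choosing a uniformly random half of the $Q_0$-points of $U$ and a uniformly random half of its $Q_1$-points.

**A fixed $\theta$.** Fix any $\theta$ with $\Delta>\delta n$. The indices with $\ell_j<1/A$ contribute at most $2m/A\le\delta n/2$ to $\Delta$. Hence $J=\{j:\ell_j\ge1/A\}$ has at least $\delta n/2$ elements. For $j\in J$, let
$$v_j=(I+B)^{-1}z_j/\ell_j\in N^\perp,\qquad H_j=\{k\in U:|\Pi_{jk}|>b\ell_j/\sqrt A\}.$$
Note that $j\in H_j$. We have $\langle v_j,a_k\rangle/h_k=\Pi_{jk}/\ell_j$ for $k\notin V$, and $v_j^\top(I+B)v_j=1/\ell_j\le A$. Comparing with (A.1),
$$\theta\in S(N,C)\text{ and }H_j\subset T\quad\Longrightarrow\quad j\in T\text{ and }\theta\text{ is $A$-loose for }a_j.\tag{B.4}$$

The bound $\sum_k\Pi_{jk}^2\le\ell_j\le1$ shows that $|H_j|\le A^2/b^2$, and that each $k$ belongs to at most $A^3/b^2$ of these sets. A greedy choice therefore gives $J'\subset J$, with $|J'|\ge b^4\delta n/(2A^5)$, whose sets $H_j$ are disjoint. Let $F(\theta)$ be the event that at most $\rho n$ indices $j\in J$ have $H_j\subset T$.

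Suppose first that the split uses independent fair coins. Then the events $\{H_j\subset T\}$, $j\in J'$, are independent, and their expected number is at least $2\rho n$. Chernoff's bound gives probability at most $e^{-\rho n/4}$ for $F(\theta)$. The actual split is the coin split conditioned on an event of probability at least $(7\Lambda n)^{-2}$. Thus
$$\mathbb P_{\rm split}(F(\theta))\le Kn^2e^{-\rho n/4}.\tag{B.5}$$

**The random $\theta$.** For $V_0\subset U$, let $S_{V_0}$ be the set of $\theta\in S(N,\emptyset)$ with $V=V_0$. This set does not depend on the split. It is contained in $S(N,C)$ if $V_0\subset T$, and is disjoint from $S(N,C)$ otherwise. In both cases, the density of $\mu_{N,C}$ with respect to $\gamma$ is at most $1/\gamma(S_{V_0})$ on $S_{V_0}$. Omitting null cells, (B.4) gives
$$\mathbb P(\mathcal B,\Delta>\delta n\mid N,U)\le\sum_{|V_0|\le4\varepsilon m}\int_{S_{V_0}\cap\{\Delta>\delta n\}}\mathbb P_{\rm split}(F(\theta))\,\frac{\gamma(\mathrm d\theta)}{\gamma(S_{V_0})}.$$
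By (B.1), the sum has at most $e^{2mH(2\varepsilon)}\le e^{\rho n/8}$ terms. With (B.5), we obtain
$$\mathbb P(\mathcal B,\Delta>\delta n)\le Kn^2e^{-\rho n/8}.\tag{B.6}$$

### B.3 The case $\Delta\le\delta n$

Let $D=\lfloor3s/2\rfloor$. Let $\Gamma$ be a $d\times D$ matrix with i.i.d. $N(0,1)$ entries, independent of everything else. Condition on $(N,C,T,\theta)$ in $\mathcal B\cap\{\Delta\le\delta n\}$. Our parameters give $\Delta\le s^2/(256R^2)$ and $|V|\le s/2$.

Put $t_0=s/(8R^2)\le1$. Let $W$ be the span of $N$ and of the eigenvectors of $B$ with eigenvalue above $t_0$. Let $P_W$ and $P_\perp$ be the projections onto $W$ and $W^\perp$. Since $\Delta=\operatorname{tr}B(I+B)^{-1}$,
$$\dim W\le s+\frac{2\Delta}{t_0}\le\frac{17s}{16},\qquad\|P_\perp BP_\perp\|_{\rm op}\le t_0,\qquad\operatorname{tr}(P_\perp BP_\perp)\le2\Delta.$$

Let $u\in\mathbb R^D$ be the minimum norm solution of $P_W\Gamma u=P_W\theta$, and set $\theta'=\Gamma u$. The formula for the mean of an inverse Wishart matrix gives
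$$\mathbb E\|u\|^2=\frac{\|P_W\theta\|^2}{D-\dim W-1}\le\frac{8R^2}s.$$

We have $\langle\theta',a\rangle=\langle\theta,a\rangle<0$ for $a\in N$. For $j\in U\setminus V$, we have $P_\perp a_j=h_jP_\perp z_j$, and hence
$$\langle\theta',a_j\rangle/h_j=1+\langle\theta'-\theta,P_\perp z_j\rangle.$$
The vectors $P_\perp z_j$ lie in the span of $N\cup U$, and $P_\perp\Gamma$ is independent of $u$. Therefore
$$\sum_j\langle\theta,P_\perp z_j\rangle^2\le t_0R^2=\frac s8,\qquad\mathbb E\sum_j\langle\theta',P_\perp z_j\rangle^2\le\frac{8R^2}s\cdot2\Delta\le\frac s{16}.$$
With probability at least $1/2$ over $\Gamma$, it follows that $\sum_j\langle\theta'-\theta,P_\perp z_j\rangle^2\le s/2$. In that case at most $s/2+|V|\le s$ indices $j\in U$ have $\langle\theta',a_j\rangle\le0$.

Let $T_1$ be the family of $Q_1$-points of $T$. On the event just described, $u$ witnesses that $N$ is exposed among the $s+m_1$ vectors $\Gamma^\top a$, $a\in N\cup T_1$. Unconditionally, these vectors are exchangeable. By Lemma A.2, $N$ is exposed with probability at most $2^{-s}$. Hence
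$$\mathbb P(\mathcal B,\Delta\le\delta n)\le2\cdot2^{-s}.$$
Together with (B.1), (B.3) and (B.6), this proves Proposition B.1. ∎

### B.4 Completing the proofs

**Proof of Theorem 3.1.** We may assume $n\ge10/\eta$, since the bound is otherwise trivial. Let $s$ be the number of indices with $y_i\ne f(x_i)$. By Chernoff's bound, $s\ge\eta n/2$ except with probability $e^{-\eta n/8}$. Condition on the set of these indices, with $s\ge\eta n/2$. Then $S(X,y)=S(N,C_0)$, where $N$ and $C_0$ are independent samples of sizes $s$ and $n-s$ from $Q_1$ and $Q_0$.

Obtain $C_{t+1}$ from $C_t$ by adding one fresh point from $Q_0$ and one from $Q_1$. Let $Z_t=\gamma(S(N,C_t))/\gamma(S(N,C_0))\le1$, with $Z_t=0$ if $S(N,C_0)$ is empty. Let $\mathcal G_t$ be the event $\mathcal G$ for $(N,C_t)$. Outside $\mathcal G_t$,
$$\mathbb E[Z_{t+1}\mid N,C_t]=Z_t\int(1-e_0)(1-e_1)\,\mathrm d\mu_{N,C_t}\le(1-\varepsilon)Z_t.$$
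Split according to whether some $\mathcal G_t$ with $\Lambda n\le t<2\Lambda n$ occurs. Proposition B.1 then gives
$$\mathbb E\int\big((1-e_0)(1-e_1)\big)^{2\Lambda n}\,\mathrm d\mu_{X,y}=\mathbb EZ_{2\Lambda n}\le(1-\varepsilon)^{\Lambda n}+\sum_{t=\Lambda n}^{2\Lambda n-1}\mathbb P(\mathcal G_t)\le Kn^3e^{-\varepsilon n}.$$

Let $c\le\varepsilon\eta/(16\Lambda)$. If $\mathrm{dis}(\theta)\le c$, then $e_0,e_1\le c/\eta$, so the integrand is at least $e^{-\varepsilon n/2}$. Removing the conditioning,
$$\mathbb E\,\mu_{X,y}(\mathrm{dis}\le c)\le Kn^3e^{-\varepsilon n/2}\le K\varepsilon^{-3}e^{-\varepsilon n/4}.$$
For $L\ge2$ and $t\ge0$ we have $\min(1,Le^{-t})\le2e^{-t/\log_2L}$. This gives the stated bound with $c=\exp(-K\eta^{-4})$.

Finally, let $d=\infty$, and truncate the features to their first $d'$ coordinates. The inner products converge almost surely as $d'\to\infty$, so $\limsup\mathrm{dis}^{(d')}\le\mathrm{dis}$ holds $\gamma$-almost everywhere. If $\gamma(S(X,y))>0$, then every $X_i$ is nonzero, and the indicators of the truncated sets of interpolators converge almost everywhere. Fatou's lemma gives
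$$\mu_{X,y}(\mathrm{dis}<c)\le\liminf_{d'\to\infty}\mu^{(d')}_{X,y}\big(\mathrm{dis}^{(d')}\le c\big).$$
A second application of Fatou's lemma proves the theorem with $c/2$ in place of $c$. ∎

**Proof of Corollary 3.2.** Let $f$ be the Bayes classifier, and let $c_0$ be the constant of Theorem 3.1 for $\eta=\mathcal E_\star$. Choose $t\in(0,1)$ with $\mathbb P(|2p(x)-1|\le t)\le c_0/2$. Then
$$\mathcal E(\theta)-\mathcal E_\star\ge\mathbb E\big[|2p(x)-1|\,\mathbf 1\{f(x)\langle\theta,X\rangle\le0\}\big]\ge t\big(\mathrm{dis}(\theta)-c_0/2\big),$$
so $c=tc_0/2$ works. ∎

## C Proof of Theorems 3.3, 3.4 and Proposition 3.5

### C.1 Preliminaries

Put $m=\lceil\tau n\rceil\le n$. Draw $M=n+m$ data points. Choose a uniformly random set $I$ of $n$ indices for training, and let $T$ be its complement. We use two standard facts.

**(i) Held-out error.** Let $R$ be $\mathcal E$ or $\mathrm{dis}$, and let $R_T$ be its empirical version on $T$. Hoeffding's and Markov's inequalities give $\mu_{X,y}(|R-R_T|>\varepsilon)\le e^{-\varepsilon^2m}$ with probability tending to one.

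**(ii) Uniform convergence.** Let $\mathcal M\subset\mathbb R^M$ be a subspace of dimension at most $k$, chosen independently of $I$, where $1\le k\le M$. Let $F:\mathbb R^2\to[-1,1]$ be determined by the signs of $p\ge2$ affine functions. Counting the faces of a hyperplane arrangement, the vector $(F(u_i,u_i'))_{i\le M}$ takes at most $(KpM/k)^{2k}$ values as $u,u'$ range over $\mathcal M$.

Apply Hoeffding's inequality for sampling without replacement and a union bound. There is $\delta=\delta(p,\varepsilon,\tau)>0$ such that, if $k\le\delta n$, then with probability tending to one the averages of this vector over $I$ and $T$ differ by at most $\varepsilon$, for all $u,u'\in\mathcal M$.

### C.2 Proof of Theorem 3.3

Condition on the $M$ data points, and rescale so that $\lambda_M=1$. Under $\gamma$, the vector $h=(y_i\langle\theta,X_i\rangle)_{i\le M}$ is Gaussian. Its covariance has the same spectrum as $G$, and we denote it by $G$ too.

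Write $h=\xi+g$, where $\xi=(G-\mathrm{Id})^{1/2}z$ and $z,g$ are independent standard Gaussian vectors. Let $\nu$ be their law given $h_i>0$ for all $i\in I$. Under $\nu$, the density of $z$ is proportional to $e^{-V(z)}$, where
$$V(z)=\tfrac12\|z\|^2+\sum_{i\in I}\ell(\xi_i),\qquad\ell=-\log\Phi.$$

We condition on a cone, so $\|z\|^2+\|g\|^2$ remains $\chi^2_{2M}$. Hence $\nu(\|z\|^2>16n)\le e^{-2n}$. Given $z$, the variables $(g_j)_{j\in T}$ remain independent standard normals. Thus $R_T$ is within $\varepsilon$ of $r(z)=\frac1m\sum_{j\in T}\Phi(-\xi_j)$, except with $\nu$-probability $2e^{-2\varepsilon^2m}$.

**Claim.** For $c=c(\varepsilon,\tau,K_0)$ small enough, the following holds with probability tending to one. Any two compact subsets of $\{\|z\|^2\le16n\}$ of $\nu$-measure at least $e^{-cn}$ contain points $z$ and $z'$, respectively, with $|r(z)-r(z')|\le6\varepsilon$.

Suppose the gap $\frac12V(z)+\frac12V(z')-V(\frac{z+z'}2)$ exceeded $2cn$ for all pairs from the two sets. The Prékopa–Leindler inequality would then bound the geometric mean of their measures by $e^{-2cn}$, which is impossible. So some pair satisfies
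$$\tfrac18\|z-z'\|^2+\sum_{i\in I}\Big[\tfrac12\ell(\xi_i)+\tfrac12\ell(\xi_i')-\ell\big(\tfrac{\xi_i+\xi_i'}2\big)\Big]\le2cn.\tag{C.1}$$
The function $\ell''$ is positive and continuous, and tends to $1$ at $-\infty$. Each bracket is therefore nonnegative. For any $L>0$, it is at least some $\omega(L,\varepsilon)>0$ whenever $\min(\xi_i,\xi_i')\le3L$ and $|\xi_i-\xi_i'|\ge\varepsilon$.

Let $\delta=\delta(4,\varepsilon,\tau)$ be as in (ii). Let $\mathcal M$ be spanned by the top $\lfloor\delta n\rfloor$ eigenvectors of $G$, so that all other eigenvalues are at most $K_0/\delta$. Write $\xi=u+\zeta$ with $u\in\mathcal M$ and $\zeta\perp\mathcal M$, and likewise for $\xi'$. Then
$$\|\zeta\|^2,\ \|\zeta'\|^2\le16nK_0/\delta,\qquad\|\zeta-\zeta'\|^2\le16cnK_0/\delta.$$

Call an index $i$ *regular* if $|\zeta_i|,|\zeta_i'|\le L$ and $|\zeta_i-\zeta_i'|\le\varepsilon$. Call it *moving* if $\min(u_i,u_i')\le2L$ and $|u_i-u_i'|\ge2\varepsilon$. Choose $L$ large and then $c$ small, so that $\Phi(-L)\le\varepsilon$, at most $\varepsilon m$ indices are irregular, and $2c\le\varepsilon\,\omega(L,\varepsilon)$.

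By (C.1), at most $\varepsilon n$ indices in $I$ are both regular and moving. The moving fraction is thus at most $2\varepsilon$ in $I$, and by (ii) at most $3\varepsilon$ in $T$. For a regular index $j$ that is not moving, either $|\xi_j-\xi_j'|\le3\varepsilon$ or $\xi_j,\xi_j'\ge L$. In both cases $|\Phi(-\xi_j)-\Phi(-\xi_j')|\le2\varepsilon$. This proves the claim.

Let $r_0$ be a median of $r$ under $\nu$. Apply the claim to $\{r\le r_0\}$ and $\{r\ge r_0+7\varepsilon\}$, both intersected with the ball, and argue symmetrically for the lower tail. This gives $\nu(|r-r_0|\ge7\varepsilon)\le2e^{-cn}+e^{-2n}$.

By (i), we have $|\mathcal E-r_0|\le9\varepsilon$ outside a set of exponentially small $\mu_{X,y}$-measure. In particular $|\bar{\mathcal E}-r_0|\le10\varepsilon$ for large $n$. Replacing $\varepsilon$ by $\varepsilon/19$ finishes the proof. ∎

### C.3 Proof of Theorem 3.4

Since $\mathcal E\ge\eta+(1-2\eta)\,\mathrm{dis}$, it suffices to prove the first bound. Condition on the $M$ inputs and rescale so that $\lambda_M=1$. The signs $s_i=y_if(x_i)$ remain i.i.d. Now let $h_i=f(x_i)\langle\theta,X_i\rangle$, and again call its covariance $G$.

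**Reduction to a probit model.** Obtain $G_0$ from $G$ by replacing $\lambda_{k+1},\dots,\lambda_M$ by $1$. Then $G_0\preceq G\preceq\lambda_{k+1}G_0$. Comparing densities, $N(0,G)$ and $N(0,G_0)$ give every cone the same mass up to a factor $\lambda_{k+1}^{M/2}=e^{o(n)}$.

Both the conditioning event and the events determined by $R_T$ are cones. We may therefore assume $h=u+g$, where $g$ is a standard Gaussian and $u$ is an independent centered Gaussian in a subspace $\mathcal M$ of dimension at most $k$. Set
$$\mathcal L(u)=\sum_{i\in I}\log\Phi(s_iu_i),\qquad r(u)=\frac1m\sum_{j\in T}\Phi(-u_j).$$
By Hoeffding's inequality in $(g_j)_{j\in T}$ and by (i), the theorem with $5\varepsilon$ in place of $\varepsilon$ follows from
$$\mathbb E_u\big[e^{\mathcal L(u)};\ r(u)<\eta-3\varepsilon\big]\le e^{-cn}\,\mathbb E_ue^{\mathcal L(u)}.\tag{C.2}$$
We prove this by showing that shrinking such a vector $u$ increases its likelihood.

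**A scalar inequality.** For $0<t\le1/2$, let
$$\chi_t(v)=\min\Big\{1,\log\frac{\Phi((1-t)v)}{\Phi(v)}\Big\},\qquad F_t(v)=(1-\eta)\chi_t(v)+\eta\chi_t(-v).$$
Let $w(v)=v\big(\mathcal A(v)+\mathcal A(-v)\big)$, where $\mathcal A(v)=\varphi(v)/\Phi(-v)$. Since $\mathcal A$ is convex [24], the odd function $w$ is increasing. Put $w_0=w(\Phi^{-1}(1-\eta))>0$. We claim that, for $t$ small enough,
$$F_t(v)\ge tw_0\big(\eta-\Phi(-v)-\varepsilon\big)\qquad\text{for all }v\in\mathbb R.\tag{C.3}$$

For $v\ge0$ we have $\chi_t(v)\ge-2tv\varphi(v/2)\ge-t$. Since $\mathcal A(v)\ge v$, we also have $\chi_t(-v)\ge\min(1,tv^2/2)$. Choose $v_0$ with $\eta v_0^2/2=w_0+1$. Then $F_t(v)\ge tw_0$ whenever $|v|\ge v_0$ and $t\le2/v_0^2$.

On $[-v_0,v_0]$, as $t\to0$, we have uniformly
$$F_t(v)/t\longrightarrow w(v)\big(\eta-\Phi(-v)\big)\ge w_0\big(\eta-\Phi(-v)\big).$$
The inequality holds because $w(v)-w_0$ and $\eta-\Phi(-v)$ have the same sign. This proves (C.3), and we fix such a $t$.

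**Conclusion.** The functions $\chi_t$ and $\Phi$ are continuous with finite limits at $\pm\infty$, so they are uniform limits of step functions. Use (ii) for the split, and the same counting with Hoeffding's inequality for the signs $s_i$. Since $k=o(n)$, uniformly over $u\in\mathcal M$,
$$\frac1n\sum_{i\in I}\chi_t(s_iu_i)=\frac1n\sum_{i\in I}F_t(u_i)+o_{\mathbb P}(1),\qquad\frac1n\sum_{i\in I}\Phi(-u_i)=r(u)+o_{\mathbb P}(1).$$
By (C.3), with probability tending to one, every $u\in\mathcal M$ with $r(u)<\eta-3\varepsilon$ satisfies $\mathcal L((1-t)u)\ge\mathcal L(u)+tw_0\varepsilon n$.

The density of $(1-t)u$ is at most $(1-t)^{-k}$ times the density of $u$. The left side of (C.2) is therefore at most $e^{-tw_0\varepsilon n}(1-t)^{-k}\,\mathbb E_ue^{\mathcal L(u)}$. Since $k=o(n)$, this proves (C.2). ∎

### C.4 Proof of Proposition 3.5

With probability tending to one, all $M$ indices $J_i$ are distinct. The spectrum of $G$ is then $(M+1,1,\dots,1)$, so both spectral hypotheses hold. The number $s$ of flipped training labels satisfies $s/n\to\eta$ in probability.

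Under $\mu_{X,y}$, the coordinate $\theta_0$ has density proportional to $\varphi(\theta_0)\Phi(-\theta_0)^s\Phi(\theta_0)^{n-s}$. Laplace's method gives the stated rate function for $\Phi(-\theta_0)$.

Given $\theta_0$, the $n^3-n$ coordinates absent from the training set are i.i.d. standard normal. By Hoeffding's inequality, $|\mathrm{dis}(\theta)-\Phi(-\theta_0)|\le2n^{-1/2}$ outside a set of measure at most $2e^{-n^2}$. Hence $\mathrm{dis}$ has the same rate function.

The maximum margin classifier vanishes on the absent coordinates. Its coordinate $\theta_0$ minimizes $\theta_0^2+(n-s)(1-\theta_0)_+^2+s(1+\theta_0)_+^2$, so $\theta_0=(n-2s)/(n+1)$. This is positive with probability tending to one, in which case $\mathrm{dis}\le n^{-2}$. ∎
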